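\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Fundamental groups of Lefschetz fibrations of genus two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fundamental group of a $4$-manifold $X$ which carries a non-trivial genus two Lefschetz fibration over the $2$-sphere. We prove that every homomorphism $\pi_1(X)\to U(2)$ has abelian image and that every homomorphism $\pi_1(X)\to PSL(2,\R)$ is reducible. In particular, $\pi_1(X)$ cannot map onto a non-abelian dihedral group, Fuchsian group, knot group, finite $2$-group or finite $3$-group. Together with a construction in genus three, this determines Korkmaz's Lefschetz fibration genus for a large class of groups. It equals three for $SL(2,\Z)$, for free products of two non-trivial cyclic groups, for the non-abelian finite subgroups of $SU(2)$, and for every non-abelian triangle group other than possibly $A_5$.
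\end{abstract}

\maketitle

\section{Introduction}

Every finitely presented group $\Gamma$ is the fundamental group of a closed $4$-manifold with a Lefschetz fibration over $S^2$ \cite{ABKP}. Korkmaz \cite{Ko} defined the {\it genus} $g(\Gamma)$ to be the least fibre genus of such a fibration which admits a section. We are concerned with the following problem, which his work leaves open.

\begin{prob}\label{problem}
Determine $g(\Gamma)$ for the basic non-abelian groups, beginning with $SL(2,\Z)$.
\end{prob}

Korkmaz computed the genus of surface groups and of abelian groups with at most two generators. For $SL(2,\Z)$ and the free group $F_2$ he proved that $2\le g(\Gamma)\le 4$, and Kobayashi \cite{Kob} obtained the same estimates for the braid groups $B_n$ and the symmetric groups $S_n$, $n\ge 3$. The lower bound here only records that $\Gamma$ is not a quotient of $\Z^2$. Our first result gives the exact value for $SL(2,\Z)$ and many other groups.

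Call a homomorphism to $PSL(2,\R)$ {\it reducible} if its image fixes a point of $\Hy^2\cup\partial\Hy^2$, and {\it irreducible} otherwise.

\begin{thm}\label{genus}
Let $\Gamma$ be a finitely presented group generated by two elements. If $\Gamma$ has a homomorphism to $U(2)$ with non-abelian image, or an irreducible homomorphism to $PSL(2,\R)$, then $g(\Gamma)=3$. Moreover, each of the following groups has genus $3$: \\
$(1)$ $SL(2,\Z)$, $B_3$, $B_4$, and any free product of two non-trivial cyclic groups; \\
$(2)$ any non-abelian finite subgroup of $SU(2)$; \\
$(3)$ any non-abelian triangle group $\langle x,y : x^k=y^l=(xy)^m=1\rangle$ other than $A_5$; \\
$(4)$ the group of any non-trivial knot of tunnel number one; \\
$(5)$ any non-abelian finite $2$-group or $3$-group with two generators.
\end{thm}

The main point is the lower bound. We say that a Lefschetz fibration is {\it non-trivial} if it is relatively minimal and has at least one critical point. The total space of a genus two fibration has a fibrewise hyperelliptic involution, which we denote by $\iota$.

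\begin{thm}\label{main}
Let $X\to S^2$ be a non-trivial Lefschetz fibration of genus two. \\
$(1)$ Every homomorphism $\pi_1(X)\to U(2)$ has abelian image. \\
$(2)$ Every homomorphism $\pi_1(X)\to PSL(2,\R)$ is reducible. \\
$(3)$ If $\rho:\pi_1(X)\to U(3)$ is irreducible, then $\rho\circ\iota_*$ is equivalent to the complex conjugate of $\rho$.
\end{thm}

The fibration need not be holomorphic or have a section, and there is no hypothesis on $b_1(X)$ or on the number of reducible fibres.

\begin{cor}\label{quotients}
For $X$ as in Theorem \ref{main}, none of the following is a quotient of $\pi_1(X)$: \\
$(1)$ a non-abelian group with an abelian subgroup of index two; \\
$(2)$ a free product of two non-trivial cyclic groups; \\
$(3)$ the group of a non-trivial knot in $S^3$; \\
$(4)$ a non-abelian Fuchsian group; \\
$(5)$ a non-abelian finite $2$-group or $3$-group; \\
$(6)$ the alternating group $A_4$.
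\end{cor}

Every abelian group with at most two generators does occur as $\pi_1(X)$; see \cite{OS}, \cite{Ko} and \cite{BK}. Fundamental groups of holomorphic hyperelliptic fibrations were studied by Xiao \cite{Xi} using algebraic geometry. In the smooth category, restrictions on $b_1(X)$ and a discussion of the search for larger fundamental groups can be found in Knavel's paper \cite{Kn}.

Parts (1) and (2) of Theorem \ref{main} fail for the product of a genus two surface with $S^2$, and by Proposition \ref{examples} they fail for non-trivial fibrations of genus three. We do not decide whether $\pi_1(X)$ must be abelian. For $A_5$, and for $B_n$ and $S_n$ with $n\ge5$, our results show only that the genus is $2$ or $3$.

The idea behind Theorem \ref{main} is as follows. A representation as in the theorem gives a flat bundle $V$ over $X$ to which $\iota$ lifts. If the theorem fails, a count at the six Weierstrass points shows that the invariant part of the first cohomology of a fibre, with coefficients in $V$, is zero. The invariant part of the twisted signature of $X$ is then concentrated at the critical points. The index theorem computes it in a second way, and the two answers agree only if the signature of $X$ is minus the number of critical points. Matsumoto's signature formula rules this out.

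We recall the facts we need in \S\ref{background}, and compare the two signature calculations in \S\ref{involutions}. Parts (1) and (3) of Theorem \ref{main} are proved in \S\ref{unitary}, and part (2) in \S\ref{real}. The genus three fibrations are built in \S\ref{family}, which is independent of \S\S\ref{involutions}--\ref{real}. Corollary \ref{quotients} and Theorem \ref{genus} are deduced in \S\ref{final}.

\section{Background results for the proof of Theorem \ref{main}}\label{background}

\subsection{Genus two fibrations}
See \cite{GS} for the basic theory of Lefschetz fibrations. Until the end of \S\ref{real}, $f:X\to S^2$ is a non-trivial genus two Lefschetz fibration with at most one critical point in each fibre, and $F$ is a regular fibre. The map $\pi_1(F)\to\pi_1(X)$ is onto.

Let $n$ and $s$ be the numbers of non-separating and separating vanishing cycles. A singular fibre of the first kind is a torus with one node, and one of the second kind is a union of two tori meeting in a node. Matsumoto \cite{Ma} proved that the signature of $X$ is $\sigma=-(3n+s)/5$. Hence
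\begin{equation}\label{positive}
\sigma+n+s=\tfrac15(2n+4s)>0.
\end{equation}

There is a smooth orientation-preserving involution $\iota$ of $X$ which preserves every fibre and is hyperelliptic on the regular ones (\cite{ST}, \cite{Fu}, \cite{Sm}). At a non-separating node it exchanges the two branches of the fibre. On a reducible fibre it acts as the elliptic involution of each component. Its fixed point set consists of the $s$ separating nodes, which are isolated, and a closed surface $R$, each component of which maps onto $S^2$. We write $R\cdot R$ for the normal Euler number of $R$, and take base points in $R\cap F$.

\subsection{Twisted signatures}
By an {\it $\iota$-bundle} over $X$ or $F$ we mean a flat complex vector bundle $V$, equipped with a parallel non-degenerate Hermitian form and a flat isometric involution $\tilde\iota$ covering $\iota$. The form may be indefinite. For $x\in\Fix(\iota)$, the $(\pm1)$-eigenspaces of $\tilde\iota$ in the fibre $V_x$ are denoted $V_x^{\pm}$. They are orthogonal and non-degenerate. A superscript $+$ on a homology or cohomology group denotes the subspace fixed by $\tilde\iota$.

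We call an $\iota$-bundle over $X$ {\it admissible} if
\begin{itemize}
\item[(a)] its form is positive definite, or it is the complexification of a real flat bundle with an involution and a form of signature $(2,1)$; and
\item[(b)] the signature $q=\sign(V_x^-)$ is the same for all $x\in\Fix(\iota)$, including the isolated fixed points.
\end{itemize}
In this case $p=\sign(V_x^+)$ is constant as well.

If $Y\subset X$ is a compact $\iota$-invariant submanifold of codimension zero, let $\sigma^+(Y;V)$ be the signature of the intersection form on $H_2(Y;V)^+$. It is additive under gluing along invariant closed $3$-manifolds.

\begin{lemma}\label{index}
If $V$ is admissible, then
$$2\sigma^+(X;V)=(p+q)\,\sigma+(p-q)\,R\cdot R.$$
\end{lemma}

\begin{proof}
Choose a $\tilde\iota$-invariant orthogonal splitting $V=V'\oplus V''$ into a positive definite and a negative definite smooth subbundle, real in the second case of (a). The signature of $H^2(X;V)$, as a virtual representation of $\Z/2$, is the index of the signature operator with coefficients in $V'-V''$ (\cite{At}, \cite{Lu}). Thus $2\sigma^+(X;V)$ is the sum of the values of this index at $1$ and at $\iota$, and both are given by the Atiyah--Singer theorem \cite{AS}.

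The value at $1$ is
$$(p+q)\,\sigma+4\,\langle \ch_2(V')-\ch_2(V''),[X]\rangle .$$
The bundle $V''$ is zero or the complexification of a real line bundle, so $\ch_2(V'')=0$. Since $V$ is flat, $\ch_2(V')=0$ too.

The value at $\iota$ is a sum over the components of $\Fix(\iota)$. On each component, the local class from the ordinary $G$-signature theorem is multiplied by an equivariant Chern character of $V'-V''$. The degree zero term of the latter is $\tr(\tilde\iota|V'_x)-\tr(\tilde\iota|V''_x)=p-q$. For an involution of a $4$-manifold, the local class is zero at an isolated fixed point and is the Euler class of the normal bundle on a fixed surface. The value at $\iota$ is therefore $(p-q)\,R\cdot R$.
\end{proof}

\section{Involutions on flat bundles}\label{involutions}

For an $\iota$-bundle $V$ over $F$ or $X$, set $h^i(V)=\dim H^i(F;V)^+$. We start with the Euler characteristic count which underlies Scott's inequality \cite{Sc}.

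\begin{lemma}\label{count}
Suppose that $V$ has rank $r$ and that $\tilde\iota$ has trace $t$ at each of the six fixed points in $F$. Then
$$h^1(V)=2h^0(V)+r-3t.$$
\end{lemma}

\begin{proof}
The Euler characteristic of $H^*(F;V)$ is $-2r$, and the Lefschetz number of $\tilde\iota$ is $6t$. So $h^0-h^1+h^2=3t-r$. As $\iota$ preserves the orientation of $F$, Poincar\'e duality gives $h^2=h^0$.
\end{proof}

The aim of this section is to prove the following obstruction.

\begin{prop}\label{obstruction}
If $V$ is an admissible $\iota$-bundle over $X$ and $h^1(V)=0$, then $q=0$.
\end{prop}

Choose small disjoint disks about the critical values of $f$. Let $B_0$ be the complement of their interiors, and set $X_0=f^{-1}(B_0)$. Note that $h^1(V)$ does not depend on the choice of regular fibre.

\begin{lemma}\label{regular}
If $h^1(V)=0$, then $\sigma^+(X_0;V)=0$.
\end{lemma}

\begin{proof}
Take $F\subset\partial X_0$. Since $B_0$ has the homotopy type of a graph, the invariant part of the Leray spectral sequence of $X_0\to B_0$ shows that restriction $H^2(X_0;V)^+\to H^2(F;V)^+$ is injective. Relative classes restrict to zero on $F$, so the map $H^2(X_0,\partial X_0;V)^+\to H^2(X_0;V)^+$ is zero. Hence the intersection form on $H_2(X_0;V)^+$ vanishes.
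\end{proof}

\begin{lemma}\label{local}
Suppose that $h^1(V)=0$. Let $U$ be the inverse image of one of the disks, and let $x$ be the critical point in $U$. Then
$$\sigma^+(U;V)=\begin{cases} -\sign(V_x^-) & \text{if $x$ is non-separating,}\\ -\sign(V_x^+) & \text{if $x$ is separating.}\end{cases}$$
\end{lemma}

\begin{proof}
The manifold $U$ deformation retracts to the singular fibre $F_0$. Let $\widetilde F_0$ be the normalisation of $F_0$, and let $x_1,x_2\in\widetilde F_0$ be the points over $x$. Then $H_2(U;V)$ is equivariantly identified with the space $H^0(\widetilde F_0;V)$ of flat sections over $\widetilde F_0$. Define
$$\delta:H^0(\widetilde F_0;V)\to V_x,\qquad \delta(u)=u(x_1)-u(x_2).$$

Each component of $\widetilde F_0$ has intersection number zero with the fibre. Its normal Euler number in $U$ is therefore minus the number of the points $x_1,x_2$ which it contains. The two branches at $x$ meet positively, so
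\begin{align*}
u\cdot u&=-\langle u(x_1),u(x_1)\rangle-\langle u(x_2),u(x_2)\rangle+2\,\mathrm{Re}\,\langle u(x_1),u(x_2)\rangle\\
&=-\langle\delta(u),\delta(u)\rangle.
\end{align*}

There is an exact sequence
$$H^0(\widetilde F_0;V)\stackrel{\delta}{\longrightarrow} V_x\longrightarrow H^1(F_0;V).$$
It is equivariant if the involution acts on $V_x$ by $-\tilde\iota$ when $\iota$ exchanges $x_1$ and $x_2$, and by $\tilde\iota$ when it fixes them. For a regular fibre $F\subset U$, the map $\pi_1(F)\to\pi_1(U)$ is onto, so $H^1(F_0;V)=H^1(U;V)$ injects equivariantly into $H^1(F;V)$. Thus $H^1(F_0;V)^+=0$. It follows that $\delta$ maps $H_2(U;V)^+$ onto $V_x^-$ in the non-separating case and onto $V_x^+$ in the separating case. The formula for $u\cdot u$ now gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruction}]
By additivity and Lemmas \ref{regular} and \ref{local}, $\sigma^+(X;V)=-nq-sp$. Comparing with Lemma \ref{index}, we obtain
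\begin{equation}\label{compare}
(p+q)\,\sigma+(p-q)\,R\cdot R=-2nq-2sp .
\end{equation}
This applies in particular to the trivial line bundle with the trivial lift of $\iota$, since $F/\iota$ is a sphere. There $(p,q)=(1,0)$, so $R\cdot R=-\sigma-2s$. Substituting this into (\ref{compare}) for the given bundle $V$ yields
$$q\,(\sigma+n+s)=0.$$
By (\ref{positive}), $q=0$.
\end{proof}

\section{The case of unitary representations}\label{unitary}

\begin{proof}[Proof of parts $(1)$ and $(3)$ of Theorem \ref{main}]
Let $\rho:\pi_1(X)\to U(k)$ be irreducible, and let $E$ be the associated flat bundle. Set
$$V=E\otimes\iota^*E,$$
so that $V_x=E_x\otimes E_{\iota(x)}$. Exchanging the two factors defines a map $\tilde\iota:V_x\to V_{\iota(x)}$, which makes $V$ a positive definite $\iota$-bundle. At every fixed point $x$, isolated or not, $V_x^-=\Lambda^2E_x$. Hence $V$ is admissible, with
$$r=k^2,\qquad t=k,\qquad q=k(k-1)/2.$$
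By Lemma \ref{count},
$$h^1(V)=2h^0(V)+k^2-3k.$$

The restriction of $E$ to $F$ is irreducible because $\pi_1(F)\to\pi_1(X)$ is onto. A flat section of $V|F$ is a flat homomorphism $E^*\to\iota^*E$ over $F$. By Schur's lemma $h^0(V)\le1$, and $h^0(V)=0$ unless $\rho\circ\iota_*$ is equivalent to $\bar\rho$.

Suppose that $k=2$. Then $h^1(V)=0$ and $q=1$, contrary to Proposition \ref{obstruction}. So every representation in $U(2)$ is a sum of two characters, which proves (1).

Suppose that $k=3$ and that $\rho\circ\iota_*$ is not equivalent to $\bar\rho$. Then $h^1(V)=0$ and $q=3$, which is again impossible. This proves (3).
\end{proof}

\section{The case of representations in $PSL(2,\R)$}\label{real}

In this section we assume that $\rho:\pi_1(X)\to PSL(2,\R)$ is irreducible and derive a contradiction. Let $W$ be the flat bundle of Lie algebras $\mathfrak{sl}(2,\R)$ associated with $\rho$. The trace form on $W$ has signature $(2,1)$. Since $PSL(2,\R)$ is connected, $W$ has a parallel {\it time orientation}, that is, a parallel choice of one of the two components of the cone of negative vectors.

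It is well known that the hyperelliptic involution of a genus two surface fixes all $SL(2,\C)$-characters; see \cite{Ru}, and \cite{MW} for the real case. We need the following precise form of this.

\begin{lemma}\label{lift}
There is a flat involution $j$ of $W$, covering $\iota$ and preserving the Lie bracket, such that $j_x\ne1$ for every $x\in R$.
\end{lemma}

\begin{proof}
The fibre class is carried by the one or two tori which make up a singular fibre, and a flat $PSL(2,\R)$-bundle over a torus has Euler number zero. Hence $\rho|\pi_1(F)$ lifts to $SL(2,\R)$. Let $E$ be the resulting flat $\R^2$-bundle over $F$. Its complexification is irreducible.

As in \S\ref{unitary}, exchanging factors gives an involution of $E\otimes\iota^*E$. It preserves the non-degenerate symmetric form obtained by multiplying the two area forms. Lemma \ref{count}, applied to the complexification with $r=4$ and $t=2$, shows that $h^0\ge1$. So $E\otimes\iota^*E$ has a non-zero invariant flat section. Using the area form, regard it as a flat family of maps $J_x:E_x\to E_{\iota(x)}$. These maps are isomorphisms, by irreducibility. At a fixed point the section is a symmetric tensor, which means that $J_x$ has trace zero.

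Let $j$ be conjugation by $J$ on $W|F=\mathfrak{sl}(E)$. At each of the six fixed points, $j_x$ has order exactly two. Since $j^2$ is flat and covers the identity, $j^2=1$. As $\pi_1(F)\to\pi_1(X)$ is onto, $j$ extends to a flat involution of $W$ over $X$. The condition $j_x\neq1$ is locally constant on $R$, and every component of $R$ meets $F$.
\end{proof}

Because $X$ is connected, $j$ either preserves the time orientation everywhere or reverses it everywhere.

\begin{lemma}\label{nodes}
If $x$ is a separating node, then $j_x\ne1$.
\end{lemma}

\begin{proof}
Suppose that $j_x=1$. Then $j$ preserves the time orientation. Let $C$ be a component of the fibre through $x$. The fixed points of $\iota$ on the torus $C$ are $x$ and three points of $R$, and $C/\iota$ is a sphere with four cone points. After parallel transport to $x$ along suitable paths, the four involutions at these points have product $1$.

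Three of them are non-trivial by Lemma \ref{lift}. They preserve the bracket and the time orientation, so they are rotations of $\Hy^2$ through the angle $\pi$. The fourth is trivial. But a product of two rotations through $\pi$ is either trivial or hyperbolic, and so cannot be a third such rotation.
\end{proof}

\begin{proof}[Proof of part $(2)$ of Theorem \ref{main}]
Let $V=W\otimes\C$ and $\tilde\iota=-j$. At every $x\in\Fix(\iota)$, $j_x$ is a non-trivial involution in $SO(2,1)$. It therefore fixes a line, whose complexification is $V_x^-$. This line is negative if $j$ preserves the time orientation, and positive otherwise. So $V$ is admissible with $q=\pm1$.

We have $r=3$ and $t=1$. Irreducibility implies that $W|F$ has no non-zero flat section, so $h^0(V)=0$. Lemma \ref{count} gives $h^1(V)=0$, contrary to Proposition \ref{obstruction}.
\end{proof}

\section{A family of examples realising genus three}\label{family}

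Here we supply the upper bound needed for Theorem \ref{genus}.

\begin{prop}\label{examples}
A finitely presented group generated by two elements is the fundamental group of a genus three Lefschetz fibration over $S^2$ with a section.
\end{prop}

As in \cite{ABKP}, we show that the inverse of a suitable right-handed Dehn twist is a product of right-handed twists about curves which are trivial in the group. We obtain this from a mapping class with arbitrarily long positive factorisations, a phenomenon studied in \cite{BMV}. Relators are then added by twisted fibre sums, as in \cite{Ko}. We use the same letter for a simple closed curve and the right-handed twist about it. For the chain, star and lantern relations see \cite{FM}.

\subsection{The surface and its curves}
Identify opposite sides of the square $[0,4]\times[-2,2]$. Take three small round disks centred at $(1,0)$, $(2,0)$ and $(3,0)$, and let $d$ be the boundary of the middle one. Remove the interiors of the two outer disks. Inside the middle disk, remove two smaller open disks and mark a point $*$ in what remains. The result is a four-holed torus $T$ with a marked point.

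Glue the two outer boundary circles of $T$ together to form a curve $y$, and glue the two inner ones together to form a curve $m$. This gives a closed oriented surface $\Sigma$ of genus three. Collapsing $T$ to the vertex of a wedge of two circles, dual to $y$ and $m$, defines a surjection
$$\theta:\pi_1(\Sigma,*)\to F_2 .$$

Let $a,a',a''$ be the vertical circles with first coordinate $0$, $3/2$, $5/2$ respectively, and let $b$ be the circle formed by the top side of the square. Let $y_+$ be a convex curve in the square surrounding the middle and right disks, and $y_-$ one surrounding the left and middle disks. The $3$-chain relation, used twice, and the star relation give the following identities in $\Mod(\Sigma,*)$:
\begin{equation}\label{relations}
y\,y_+=(a\,a'b)^4,\qquad y_-\,y=(a\,a''b)^4,\qquad y^2d=(a\,a'a''b)^3 .
\end{equation}

Call a simple closed curve in $\Sigma\setminus\{*\}$ {\it good} if it is essential in $\Sigma$ and is killed by $\theta$. All the curves named above are good. Let $G\subset\Mod(\Sigma,*)$ be the group of classes $\phi$ with $\theta\circ\phi_*=\theta$. It contains the twists about good curves and all classes supported in $T$.

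For $g,h\in G$, write $g\le h$ if $g^{-1}h$ is a product, possibly empty, of right-handed twists about good curves. Since $G$ permutes the good curves, this relation is reflexive, transitive, and invariant under multiplication on either side. In particular, inequalities may be multiplied and conjugated, and deleting a good twist from a word gives an element which is $\le$ the original one.

Set $D=y^2m^2$, and let $\mathcal C$ be the set of simple closed curves in $T\setminus\{*\}$ which do not separate $T$. The classes supported in $T$ act transitively on $\mathcal C$ and commute with $D$.

\subsection{A positive relation}

\begin{lemma}\label{bounds}
The following inequalities hold. \\
$(1)$ $c\le D$ for every $c\in\mathcal C$. \\
$(2)$ $y\le a^2a'a''$. Likewise $m\le c^2c'c''$ for some disjoint $c,c',c''\in\mathcal C$. \\
$(3)$ $y\le d\,a^3\le D^{15}$.
\end{lemma}

\begin{proof}
(1) The product of the boundary twists of a five-holed torus is a product of twelve right-handed twists about non-separating curves \cite{KO}. Cap one boundary component with a marked disk. This gives the inequality for one $c\in\mathcal C$, and hence for all of them by conjugation.

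(2) There is a pair of pants bounded by $a,a',y$ and another bounded by $a'',a,y$. Their union along $y$ is a four-holed sphere with boundary $a,a',a'',a$. Its fundamental group is killed by $\theta$, so the three interior curves in a lantern relation are good. We may take $y$ to be one of them. The same construction applies to $m$.

(3) By (\ref{relations}) and (2),
$$y^2d\,a^3\ \ge\ (a\,a'a'')^3a^3\ =\ (a^2a'a'')^3\ \ge\ y^3,$$
which gives the first inequality. By (\ref{relations}) and (1) we have $d\le y^2d\le D^{12}$ and $a^3\le D^3$, which gives the second.
\end{proof}

\begin{lemma}\label{long}
For every $c\in\mathcal C$ and every $k\ge1$, we have $c^k\le D^{30}$.
\end{lemma}

\begin{proof}
Let $H$ be a regular neighbourhood of $a\cup b$, a one-holed torus. Consider the two segments of the horizontal axis which join $H$ to the left disk and the right disk to $H$. We may assume that they meet on $y$. When $H$ is collapsed to a point they form a simple loop, which crosses $y$ once and misses $d$.

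Let $\psi$ be the result of sliding the handle $H$ once round this loop. It is the identity on $H$ and on the side of $d$ containing $*$, so it commutes with $a$, $b$ and $d$. It belongs to $G$, because $\theta$ factors through the collapse of $H$, after which $\psi$ is isotopic to the identity relative to $*$. The slide drags a finger of $y$ along one of the two segments and around $H$. So, for the appropriate direction of the slide, $\psi(y)=y_+$ and $\psi^{-1}(y)=y_-$.

By (\ref{relations}) and Lemma \ref{bounds}(2),
$$y_-\,y^2\,y_+\ \ge\ (a\,a'')^4(a\,a')^4\,b\ =\ (a^2a'a'')^4\,b\ \ge\ y^4\,b .$$
Set $y_i=\psi^i(y)$ and $w_i=y_i^{-1}y_{i+1}$. Since $y$ commutes with $y_\pm$, the last inequality says that $b\le w_{-1}^{-1}w_0$. Conjugating by $\psi^i$ gives $b\le w_{i-1}^{-1}w_i$ for all $i$. Multiply these inequalities for $i=1,\dots,k$ to get
$$b^k\ \le\ w_0^{-1}w_k\ =\ y_1^{-1}\,y_0\,y_k^{-1}\,y_{k+1}\ \le\ y_0\,y_{k+1}.$$
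As $\psi$ commutes with $d\,a^3$, Lemma \ref{bounds}(3) shows that $y_i\le d\,a^3\le D^{15}$ for every $i$. Thus $b^k\le D^{30}$. The general case follows on conjugating by a class supported in $T$.
\end{proof}

\begin{lemma}\label{word}
There is a product $w$ of right-handed twists about good curves, one of which is $a$, such that $w=1$ in $\Mod(\Sigma,*)$.
\end{lemma}

\begin{proof}
By Lemmas \ref{bounds}(2) and \ref{long},
$$y^k\le a^{2k}(a')^k(a'')^k\le D^{90}$$
for all $k\ge1$, and similarly $m^k\le D^{90}$. Hence $D^k=y^{2k}m^{2k}\le D^{180}$ for all $k$. Taking $k=181$ gives $D\le1$, and so $a\le1$ by Lemma \ref{bounds}(1). In other words, $a^{-1}$ is a product of right-handed twists about good curves.
\end{proof}

\subsection{Adding relators}

\begin{proof}[Proof of Proposition \ref{examples}]
Write the given group $\Gamma$ as a quotient of $F_2$, and let $K$ be the kernel of the composition $\pi_1(\Sigma,*)\to F_2\to\Gamma$. It contains $a$ and $b$.

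Let $\Sigma'$ be the genus two surface obtained by cutting $\Sigma$ along $a$ and collapsing the two copies of $a$ to points. The quotient of $\pi_1(\Sigma)$ by the normal closure of $a$ is $\pi_1(\Sigma')*\langle b\rangle$. Since $\Gamma$ is finitely presented, the image of $K$ in this quotient is normally generated by finitely many elements $\gamma_0b,\gamma_1b,\dots,\gamma_lb$, where $\gamma_i\in\pi_1(\Sigma')$ and $\gamma_0=1$.

The curve $b$ becomes an embedded arc in $\Sigma'$, and pushing one of its endpoints round $\gamma_i$ gives another embedded arc. So $\gamma_ib$ is represented by a simple closed curve $r_i\subset\Sigma\setminus\{*\}$ which meets $a$ once. The curves $a,r_0,\dots,r_l$ normally generate $K$.

With $w$ as in Lemma \ref{word}, the relation
$$w\cdot\prod_{i=0}^{l}r_i\,w\,r_i^{-1}=1$$
in $\Mod(\Sigma,*)$ defines a genus three Lefschetz fibration over $S^2$ with a section. Its fundamental group is $\pi_1(\Sigma)$ modulo the normal closure of the vanishing cycles.

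All the vanishing cycles lie in $K$, since good curves do and the twists $r_i$ preserve $K$. They include $a$ and each $r_i(a)$. As $r_i$ meets $a$ once, $r_i(a)$ is conjugate to $a\,r_i^{\pm1}$ in $\pi_1(\Sigma)$. The normal closure of the vanishing cycles is therefore $K$, and the fundamental group is $\Gamma$.
\end{proof}

\section{Proof of Corollary \ref{quotients} and Theorem \ref{genus}}\label{final}

\begin{proof}[Proof of Corollary \ref{quotients}]
The groups in (1), (2) and (3) all have representations in $U(2)$ with non-abelian image. For (1), induce from a character of the abelian subgroup which is not invariant under conjugation. For (2), send the two generators to non-commuting unitary matrices of suitable finite orders. For (3), this is a theorem of Kronheimer and Mrowka \cite{KM}. These cases therefore follow from Theorem \ref{main}(1).

A Fuchsian group which fixes a point of $\Hy^2\cup\partial\Hy^2$ is cyclic, so (4) follows from Theorem \ref{main}(2).

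For (5), let $\ell\in\{2,3\}$, and suppose that $P$ is a non-abelian finite $\ell$-group quotient of $\pi_1(X)$ of least order. Every non-trivial normal subgroup of $P$ contains $[P,P]$, so $[P,P]$ is central of order $\ell$. Hence $P/Z(P)$ is a vector space over $\Z/\ell$ on which the commutator is a non-degenerate alternating form.

The fibration has a non-separating vanishing cycle \cite{Sm}, so $\pi_1(X)$ is a quotient of $\Z^2*\Z$. It follows that $P/Z(P)$ has dimension at most three, and thus exactly two. So $P$ has an irreducible representation $\rho$ in $U(\ell)$ in which $[P,P]$ acts faithfully by scalars.

If $\ell=2$, this contradicts Theorem \ref{main}(1). If $\ell=3$, regard $\rho$ as a representation of $\pi_1(X)$. The scalar $\rho([g,h])$ is a bimultiplicative function of the classes of $g$ and $h$ in $H_1(X)$, where $\iota$ acts by $-1$. So $\rho\circ\iota_*$ takes the same values on commutators as $\rho$, while $\bar\rho$ takes the inverse values. Some of these values are primitive cube roots of unity, so this contradicts Theorem \ref{main}(3).

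For (6), suppose that $\rho:\pi_1(X)\to A_4\subset SO(3)$ is onto $A_4$. By Theorem \ref{main}(3), its kernel is invariant under $\iota_*$. Let $\Pi=\pi_1(X)\rtimes\langle\iota\rangle$ be the group of all lifts of $1$ and $\iota$ to the universal cover of $X$. Conjugation extends $\rho$ to a homomorphism $\Pi\to\mathrm{Aut}(A_4)=S_4$.

Elements of $\Pi\setminus\pi_1(X)$ act by $-1$ on $H_1(A_4)=\Z/3$, so they map to odd permutations. Those of order two therefore map to transpositions. The standard $3$-dimensional representation of $S_4$ now gives a positive definite $\iota$-bundle $V$ for which $\tilde\iota$ is a reflection at every fixed point. It has $r=3$, $t=1$, $q=1$ and $h^0(V)=0$. By Lemma \ref{count}, $h^1(V)=0$, contrary to Proposition \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Every group $\Gamma$ in the statement is non-abelian, finitely presented and generated by two elements. Proposition \ref{examples} gives $g(\Gamma)\le3$.

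Suppose that $\Gamma=\pi_1(X)$ for a Lefschetz fibration $X\to S^2$ of genus at most two. After blowing down we may assume that it is relatively minimal. The genus is two, as $\Gamma$ is a non-abelian quotient of the fundamental group of the fibre. There is a critical point, since otherwise $\Gamma$ would be the genus two surface group, which needs four generators. Theorem \ref{main} now proves the first assertion, as well as (2).

The groups $SL(2,\Z)$, $B_3$ and $B_4$ map onto $S_3$. Hence (1), (4) and (5) follow from Corollary \ref{quotients}.

Finally, let $\Gamma$ be a triangle group as in (3). If it is hyperbolic, then it is Fuchsian. If it is spherical, then it is a non-abelian dihedral group, $A_4$, or $S_4$, and the last maps onto $S_3$. The Euclidean groups of types $(2,3,6)$, $(2,4,4)$ and $(3,3,3)$ map onto $S_3$, the dihedral group of order $8$, and $A_4$ respectively. Each possibility is excluded by Corollary \ref{quotients}.
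\end{proof}

\begin{thebibliography}{ABKP}
{\small

\bibitem[ABKP]{ABKP} J. Amor\'os, F. Bogomolov, L. Katzarkov and T. Pantev, {\it Symplectic Lefschetz fibrations with arbitrary fundamental groups}, J. Diff. Geom. {\bf 54} (2000), 489--545.

\bibitem[At]{At} M. F. Atiyah, {\it The signature of fibre-bundles}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 73--84.

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, {\it The index of elliptic operators III}, Ann. of Math. {\bf 87} (1968), 546--604.

\bibitem[BK]{BK} R. \.I. Baykur and M. Korkmaz, {\it Small Lefschetz fibrations and exotic $4$-manifolds}, Math. Ann. {\bf 367} (2017), 1333--1361.

\bibitem[BMV]{BMV} R. \.I. Baykur, N. Monden and J. Van Horn-Morris, {\it Positive factorizations of mapping classes}, Algebr. Geom. Topol. {\bf 17} (2017), 1527--1555.

\bibitem[FM]{FM} B. Farb and D. Margalit, {\it A primer on mapping class groups}, Princeton Univ. Press, 2012.

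\bibitem[Fu]{Fu} T. Fuller, {\it Hyperelliptic Lefschetz fibrations and branched covering spaces}, Pacific J. Math. {\bf 196} (2000), 369--393.

\bibitem[GS]{GS} R. Gompf and A. Stipsicz, {\it $4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[Kn]{Kn} S. Knavel, {\it A note on the topology of Lefschetz fibrations}, preprint (2025), arXiv:2510.03173.

\bibitem[Kob]{Kob} R. Kobayashi, {\it On genera of Lefschetz fibrations and finitely presented groups}, Osaka J. Math. {\bf 53} (2016), 351--376.

\bibitem[Ko]{Ko} M. Korkmaz, {\it Lefschetz fibrations and an invariant of finitely presented groups}, Int. Math. Res. Not. 2009, no. 9, 1547--1572.

\bibitem[KO]{KO} M. Korkmaz and B. Ozbagci, {\it On sections of elliptic fibrations}, Michigan Math. J. {\bf 56} (2008), 77--87.

\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, {\it Dehn surgery, the fundamental group and $SU(2)$}, Math. Res. Lett. {\bf 11} (2004), 741--754.

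\bibitem[Lu]{Lu} G. Lusztig, {\it Novikov's higher signature and families of elliptic operators}, J. Diff. Geom. {\bf 7} (1972), 229--256.

\bibitem[MW]{MW} J. March\'e and M. Wolff, {\it The modular action on $PSL_2(\R)$-characters in genus $2$}, Duke Math. J. {\bf 165} (2016), 371--412.

\bibitem[Ma]{Ma} Y. Matsumoto, {\it Lefschetz fibrations of genus two: a topological approach}, in Topology and Teichm\"uller spaces (Katinkulta, 1995), World Scientific, 1996, 123--148.

\bibitem[OS]{OS} B. Ozbagci and A. Stipsicz, {\it Noncomplex smooth $4$-manifolds with genus-$2$ Lefschetz fibrations}, Proc. Amer. Math. Soc. {\bf 128} (2000), 3125--3128.

\bibitem[Ru]{Ru} D. Ruberman, {\it Mutation and volumes of knots in $S^3$}, Invent. Math. {\bf 90} (1987), 189--215.

\bibitem[Sc]{Sc} L. Scott, {\it Matrices and cohomology}, Ann. of Math. {\bf 105} (1977), 473--492.

\bibitem[ST]{ST} B. Siebert and G. Tian, {\it On hyperelliptic $C^\infty$-Lefschetz fibrations of four-manifolds}, Commun. Contemp. Math. {\bf 1} (1999), 255--280.

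\bibitem[Sm]{Sm} I. Smith, {\it Lefschetz fibrations and the Hodge bundle}, Geom. Topol. {\bf 3} (1999), 211--233.

\bibitem[Xi]{Xi} G. Xiao, {\it $\pi_1$ of elliptic and hyperelliptic surfaces}, Internat. J. Math. {\bf 2} (1991), 599--615.

}
\end{thebibliography}

\end{document}
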